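# The exact uniqueness threshold of the supermarket game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Hajek proved that the mean field supermarket game has a unique Nash equilibrium when the load λ is at most $1/\sqrt2$. We find the exact range: uniqueness holds for all costs and all sampling limits if and only if $\lambda\le\lambda_*$, where $\lambda_*=0.9893\ldots$ is the first zero of an explicit series. We also prove their conjecture that the two-choice game has a unique equilibrium at every load. With three choices, the number of equilibria can grow at least logarithmically in $1/(1-\lambda)$. Finally, we prove uniqueness for heterogeneous costs when $\lambda\le1/\sqrt2$, which they left open.

## 1. Introduction

### The game

Fix a load $\lambda\in(0,1)$, a sampling limit $M\ge2$, and a ratio $\theta>0$ of sampling cost to waiting cost. Each customer samples $l\in\{1,\dots,M\}$ queues and joins the shortest. If the population draws $l$ from a distribution μ, the mean field fraction $r_k$ of queues of length at least $k$ satisfies [1]

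$$r_0=1,\qquad r_{k+1}=f(r_k),\qquad f(x)=\lambda\sum_l\mu(l)x^l .$$

A customer who samples $l$ queues pays $\sum_{k\ge0}r_k^l+\theta l$. The distribution μ is an *equilibrium* if it is supported on minimizers of this cost. In the *heterogeneous* game, θ is random, each customer minimizes her own cost, and μ is the resulting law of $l$.

### Previous results

The best results I know are those of Xu and Hajek [1], who introduced the game. They proved the following.

- An equilibrium always exists, and it is unique if $\lambda\le1/\sqrt2$.
- Uniqueness for all θ is equivalent to a local monotonicity condition.
- The heterogeneous game has an equilibrium when the waiting cost has a continuous density. For $\lambda\le1/\sqrt2$, distinct equilibria cannot be stochastically ordered. Uniqueness was left open.

On numerical evidence they reported uniqueness at $\lambda=0.99$ for all $M$, and multiple equilibria at $\lambda=0.999$, $M=25$. They conjectured uniqueness at every load for $M=2$, and suggested that multiplicity needs $M$ fairly large. The later mean field queueing game of [2] concerns joining and balking, and does not address these questions.

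### New results

Let $\lambda_*$ be the smallest zero in $(0,1)$ of

$$\sum_{k\ge2}a_k^8(8-9a_k)\sum_{j=1}^{k-1}9^{k-1-j}(a_j^{-1}-1),\qquad a_k=\lambda^{(9^k-1)/8}.\tag{1}$$

**Theorem 1.** We have $0.98937<\lambda_*<0.9894$.

(a) If $\lambda\le\lambda_*$, there is exactly one equilibrium for every $M$ and θ.

(b) If $\lambda_*<\lambda<1$, then for all sufficiently large $M$ there is an open interval of θ with at least three equilibria. For $\lambda_*<\lambda\le0.99$, every $M\ge9$ works.

In particular, the numerical report of uniqueness at $\lambda=0.99$ in [1] is incorrect.

**Theorem 2.** (a) If $M=2$, there is exactly one equilibrium for every $\lambda<1$ and every θ.

(b) If $M\ge3$ and $\theta=\log_2(3/2)$, there are at least $\kappa\ln\frac1{1-\lambda}$ equilibria for all λ sufficiently close to 1. Here $\kappa>0$ is an absolute constant.

**Theorem 3.** Suppose $\lambda\le1/\sqrt2$ or $M=2$. For every law of θ, all equilibria of the heterogeneous game have the same μ. If θ has no atoms, the equilibrium strategy is unique up to a null set.

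The proof of Theorem 1 uses finitely many evaluations of elementary expressions. Each can be checked on a calculator.

## 2. Preliminaries

Put $g_l(x)=x^l(1-x)$ and $V_l=\sum_k g_l(r_k)$. Then $V_l$ is the time saved by an $(l+1)$st sample, and it strictly decreases in $l$. So $l$ is optimal exactly when $V_l\le\theta\le V_{l-1}$, with the conventions $V_0=\infty$ and $V_M=0$.

An equilibrium therefore has the form $(1-q)\delta_L+q\delta_{L+1}$, which we identify with the number $L+q$. Let $v_L(q)$ be the value of $V_L$ under this distribution. The next lemma is essentially [1, Theorem 3].

**Lemma 4.** If $v_1,\dots,v_{M-1}$ strictly decrease on $[0,1]$, there is exactly one equilibrium for every θ. If $v_L'(q)>0$ for some $q$ and some $L<M$, there are at least three equilibria for an open interval of θ.

*Proof.* The pairs (equilibrium, θ) form a curve running from height ∞ to height 0. It consists of the graphs of the $v_L$ over $[L,L+1]$, joined by descending vertical segments at the integers. In the first case the whole curve strictly descends. In the second it has a rising arc, and each interior height of that arc is also attained before and after it. ∎

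Fix $L$, and write $g=g_L$ and $\rho=L/(L+1)$. Under $L+q$ we have

$$f(x)=\lambda(x^L-qg(x)),\qquad \lambda x^{L+1}\le f(x)\le\lambda x^L .$$

The function $g'(x)=x^{L-1}(L-(L+1)x)$ is positive on $(0,\rho)$. It increases up to $(L-1)/(L+1)$ and then decreases. Put $d_k=-\partial r_k/\partial q$. Then

$$d_1=0,\qquad d_{k+1}=f'(r_k)d_k+\lambda g(r_k),\qquad D:=-v_L'(q)=\sum_{k\ge2}g'(r_k)d_k.\tag{2}$$

Termwise differentiation is valid because $r_k\le\lambda^k$ and $f'\le(1+\lambda)/2$ near 0, so $d_k$ decays geometrically, uniformly in $q$. Since $d_k>0$ for $k\ge2$,

$$r_2\le\rho\ \Longrightarrow\ D>0.\tag{3}$$

This is the observation used in [1]. Our task is to control the negative terms in (2) when $r_2>\rho$.

## 3. The case L = 1

We show that $D>0$ for all $\lambda<1$ and $0<q\le1$. Then $v_1$ strictly decreases, and Lemma 4 gives Theorem 2(a).

Define

$$\pi_{k,n}=\prod_{i=k}^{k+n-1}f'(r_i),\qquad S_k=\sum_{n\ge0}\pi_{k,n},\qquad H_k=\sum_{n\ge0}g'(r_{k+n})\pi_{k,n}.$$

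Solving (2) gives $D=\lambda\sum_{j\ge1}g(r_j)H_{j+1}$. For $L=1$ we have $\lambda qg'=\lambda-f'$, so

$$\lambda qH_k=\lambda S_k-(S_k-1)=1-(1-\lambda)S_k .$$

By convexity of $f$, we have $f'(r_i)(r_{i-1}-r_i)\le r_i-r_{i+1}$. Hence $\pi_{1,n}\le(r_n-r_{n+1})/(1-\lambda)$, and $S_1\le1/(1-\lambda)$.

Since $f'$ is positive and strictly increasing on $(0,1)$, we have $S_k<S_1$ for $k\ge2$. Thus $H_k>0$ for $k\ge2$, and $D>0$. ∎

## 4. The cases 2 ≤ L ≤ 7 and L ≥ 9

Set $\lambda_0=0.9894$.

**Proposition 5.** If $\lambda\le\lambda_0$, $L\ge2$ and $L\ne8$, then $D>0$ for all $q\in[0,1]$.

For $L\ge9$ this follows from (3), since $r_2\le\lambda_0^{10}<0.9$. Assume from now on that $2\le L\le7$.

### 4.1 General estimates

Call an index $k\ge2$ *bad* if $r_k>\rho$. By (3) we may assume that there is one. Let $K$ be the last bad index, and put $x=r_K$, $y=r_{K+1}$, $z=r_{K+2}$.

With $n_k=1+L+\dots+L^{k-1}$, we have $r_k\le\lambda^{n_k}$. In particular, $\lambda>\rho^{1/n_k}$ if $k$ is bad. Choose numbers $\xi_k\ge\lambda_0^{n_k}$, taking equality unless stated otherwise. Define

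$$b_2=\frac1{L+1},\qquad b_{k+1}=\xi_k^{(L-1)/2}\Big(b_k+\frac{\xi_k}L\Big),\qquad B_k=\frac{L\lambda_0}{\xi_k}+\frac1{b_k}.$$

We claim that $d_k\le\lambda b_k(1-r_k)$. For $k=2$, this follows from $d_2=\lambda^{L+1}(1-\lambda)$ and $1-r_2\ge(L+1)\lambda^L(1-\lambda)$. The AM–GM inequality $1-r^l\ge l\,r^{(l-1)/2}(1-r)$ gives

$$f'(r)(1-r)\le r^{(L-1)/2}(1-f(r)),\qquad g(r)\le r^{(L+1)/2}(1-f(r))/L .$$

The claim now follows from (2) by induction. Consequently

$$d_{k+1}/d_k\ge f'(r_k)+r_k^L/b_k .\tag{4}$$

We measure the accumulated negative terms by

$$T_k=-\frac1{d_k}\sum_{j=2}^{k-1}g'(r_j)d_j,\qquad\text{so that}\qquad T_2=0,\quad T_{k+1}=(T_k-g'(r_k))\frac{d_k}{d_{k+1}}.$$

For bad $k$ we have $f'(r_k)\ge\lambda Lr_k^{L-1}$ and $\lambda\ge\lambda_0r_k/\xi_k$. So (4) gives $d_{k+1}/d_k\ge B_kr_k^L$. It follows that, if $k$ is bad, $r_k\le\xi$ and $T_k\le t\le\rho^{L-1}$, then

$$T_{k+1}\le\frac{t\xi^{-L}+L+1-L/\xi}{B_k}.\tag{5}$$

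Here we used that the right side increases in ξ for $\xi\ge\rho$.

Since $y\le\rho$, we have $f'(y)\ge(L+1)\lambda y^L$. Keeping only the first two nonnegative terms of (2) gives

$$\frac D{d_{K+1}}\ge C-T_{K+1},\qquad C:=g'(y)+\Big((L+1)\lambda+\frac1{b_{K+1}}\Big)y^Lg'(z).$$

It remains to prove $C>T_{K+1}$.

### 4.2 L = 2

Since $\lambda_0^{63}<2/3$, we have $K\le5$. For bad $k$, the definitions and (5) give the following bounds.

| $k$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $\xi_k=$ | 0.9686 | 0.9282 | 0.8523 | 0.7187 |
| $b_{k+1}\le$ | 0.805 | 1.223 | 1.523 | 1.6 |
| $B_k\ge$ | 5.04 | 3.37 | 3.13 | 3.40 |
| $T_{k+1}\le$ | 0.186 | 0.315 | 0.348 | 0.263 |
| $\lambda>$ | 0.873 | 0.943 | 0.973 | 0.987 |
| $c_k:=\lambda(3\lambda+1/b_{k+1})>$ | 3.37 | 3.43 | 3.47 | 3.53 |

Because $\lambda y^3\le z\le4/9$, we have $g'(z)=z(2-3z)\ge\min(z,8/27)\ge\lambda y^3$. Hence

$$C\ge2y-3y^2+c_Ky^5.$$

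The polynomial $P(y)=2y-3y^2+3.42y^5$ increases for $y\ge0$. Indeed, AM–GM gives

$$2+17.1y^4\ge4(17.1\cdot8/27)^{1/4}y\ge6y.$$

We use $y\ge\lambda x^3>8\lambda/27$ in each of the following cases.

- If $K=2$, then $y>0.25$ and $C\ge(3.37/3.42)P(0.25)>0.3>T_3$.
- If $K\ge3$, then $y>0.27$ and $C\ge P(0.27)>0.32$. This settles $K=3$ and $K=5$.
- If $K=4$ and $x\le3/4$, then (5) with $\xi=3/4$ gives $T_5<0.29<C$.
- If $K=4$ and $x>3/4$, then $y>0.4$ and $C\ge P(0.4)>0.355>T_5$.

### 4.3 L = 3

Since $\lambda_0^{40}<3/4$, we have $K\le3$. Take $\xi_2=0.9583$ and $\xi_3=0.8707$. Then $b_3\le0.55$, $B_2\ge7.09$ and $B_3\ge5.2$. So (5) gives $T_3\le0.123$ and, if $K=3$, $T_4\le0.143$.

Also $\lambda>0.93$, so $y\ge\lambda x^4>0.29$. On $[0.29,2/3]$ we have $g'\ge4/27>0.143$. This leaves only $y\in[2/3,3/4]$, which is treated in §4.5.

### 4.4 4 ≤ L ≤ 7

Since $\lambda_0^{21}<0.8$, we have $K=2$. Take $0<y_0\le\rho^{L+1+1/(L+1)}$. Then $y\ge\lambda x^{L+1}\ge y_0(x/\rho)^{L+1}$. Since $B_2\ge2L+1$, inequality (5) gives

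$$(2L+1)T_3\le(L+1)\Big(1-\frac\rho x\Big)\le\ln\frac y{y_0}\le\frac{(y/y_0)^{L-2}}{e(L-2)} .$$

Thus $g'(y)>T_3$ whenever

$$y(L-(L+1)y)>\gamma_L:=\big[e(L-2)(2L+1)y_0^{L-2}\big]^{-1}.$$

The left side is concave, so on an interval $[y_0,y_1]$ it suffices to check the endpoints.

| $L$ | $y_0$ | $y_1$ | smaller endpoint value | $\gamma_L<$ |
|---|---|---|---|---|
| 4 | 0.31 | 0.74 | 0.222 | 0.213 |
| 5 | 0.32 | 0.72 | 0.4896 | 0.341 |
| 6 | 0.33 | 0.64 | 0.9728 | 0.6 |
| 7 | 0.33 | 0.55 | 1.43 | 1.26 |

For $L=5,6,7$ we have $y\le\lambda_0^{n_3}\le y_1$, so these cases are complete. For $L=4$ only $y\in[0.74,0.8]$ remains. There (5) with $\xi=0.95$ gives $T_3<0.088$.

### 4.5 The two remaining ranges

In both ranges $g'$ is decreasing. Also $z\le\rho^L<1/2$, and $g'$ increases on $[0,1/2]$. So if $y\in[\alpha,\beta]$ and $\lambda\ge\lambda_-$, then

$$C\ge g'(\beta)+(L+1)\lambda_-\alpha^L\,g'(\lambda_-\alpha^{L+1}).$$

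The values of $\lambda_-$ below follow from $\lambda^{n_3}\ge r_3\ge y$.

| $L$ | $[\alpha,\beta]$ | $\lambda_-$ | $C>$ | $T_{K+1}\le$ |
|---|---|---|---|---|
| 3 | [2/3, 0.72] | 0.96 | 0.153 | 0.143 |
| 3 | [0.72, 0.75] | 0.96 | 0.187 | 0.143 |
| 4 | [0.74, 0.775] | 0.98 | 0.102 | 0.088 |
| 4 | [0.775, 0.8] | 0.98 | 0.095 | 0.088 |

This proves Proposition 5. ∎

## 5. The critical case L = 8

### 5.1 Reduction to two terms

In Sections 5 and 6 put $x=r_2$, $y=r_3$ and $\sigma=(L+1)x-L$. Then $x=\lambda^{L+1}-qd_2$, where $d_2=\lambda^{L+1}(1-\lambda)$. By (2), $d_3=\lambda x^{L-1}d_2Z$, where

$$Z=L+q\sigma+\frac{x(1-x)}{d_2}=L+q\sigma+x\Big(q+\sum_{j=1}^{L+1}\lambda^{-j}\Big).$$

Put $\omega=d_2x^{L-1}$ and $R=\sum_{k\ge4}g'(r_k)d_k$. Then

$$F:=D/\omega=Q-\sigma+\tau,\qquad Q=\lambda Zg'(y),\qquad\tau=R/\omega .$$

**Lemma 6.** Let $L\in\{8,9\}$, $\lambda\le0.993$, $x\ge8/9$ and $y\le0.46$. Then $0\le\tau<10^{-11}$ and $|\partial_\lambda\tau|,|\partial_q\tau|<10^{-5}$.

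*Proof.* On $[0,1]$ we have $|f'|,|\partial_\lambda f'|,|\partial_qf'|\le10$ and $|f''|\le90$. The first and second partial derivatives of $f$ in $(\lambda,q)$ are at most 1 in absolute value. By induction, the first and second partial derivatives of $r_k$ are bounded by $11^{k-1}$ and $121^{k-1}$ respectively.

Since $r_4<0.0021$ and $r_{k+1}\le r_k^8$,

$$0\le R\le\sum_{k\ge4}9r_k^7\,11^{k-1}<10^{-14},\qquad|\partial R|\le\sum_{k\ge4}73r_k^6\,121^{k-1}<1.5\cdot10^{-8}.$$

The hypotheses force $\lambda>0.98$. They give $\omega\ge0.007x^L>0.002$ and $|\partial\ln\omega|\le200$. The bounds on τ follow. ∎

At $q=1$,

$$x=\lambda^{L+2},\qquad y=\lambda x^{L+1},\qquad Z=(L+1)x+\sum_{j=1}^{L+2}\lambda^j.\tag{6}$$

We need five evaluations of (6), rounded to the digits shown.

| row | $L$ | λ | $x$ | $y$ | $Z$ | $Q$ | σ |
|---|---|---|---|---|---|---|---|
| 1 | 8 | 0.98937 | 0.898643 | 0.378133 | 17.5214 | 0.08808 | 0.08779 |
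| 2 | 8 | 0.9894 | 0.898916 | 0.379178 | 17.5254 | 0.08964 | 0.09024 |
| 3 | 8 | $e^{-0.00925}$ | 0.911649 | 0.430956 | 17.7122 | 0.19968 | 0.20484 |
| 4 | 9 | $e^{-0.00925}$ | 0.903255 | 0.358169 | 19.4431 | 0.02827 | 0.03255 |
| 5 | 9 | $e^{-0.0075}$ | 0.920811 | 0.434961 | 19.7270 | 0.11665 | 0.20811 |

### 5.2 Proof of Theorem 1(a)

Let $L=8$. By (3) we need only consider

$$\Omega=\{(\lambda,q):\lambda\le\lambda_0,\ 0\le q\le1,\ x\ge8/9\}.$$

On Ω we have

$$\lambda>0.986,\quad x<0.909,\quad0.34<y<0.46,\quad Z\ge16,\quad Q>0.04,$$

so Lemma 6 applies. Moreover,

$$5.92\le\frac{yg''(y)}{g'(y)}=7-\frac{9y}{8-9y}\le7.\tag{7}$$

Write $w=1-q(1-x)$, so that $y=\lambda x^8w$.

**Step 1: the edge $q=1$.** Here $y=\lambda^{91}$. By (6) and (7),

$$0<\lambda\,\partial_\lambda\ln Q\le1+10+7\cdot91=648.$$

So $Q<0.09$ by row 2. Also $\lambda\partial_\lambda\sigma=90x\ge80$. Hence $\lambda\partial_\lambda F<648\cdot0.09-80+10^{-5}<0$.

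By rows 1 and 2, $F(\cdot,1)$ has exactly one zero on this edge. It lies in $(0.98937,0.9894)$, and $F(\cdot,1)$ is positive before it and negative after it. Solving (2) at $q=1$ shows that $D$ equals the series (1). In view of (3), this zero is $\lambda_*$.

**Step 2: the line $\lambda=\lambda_*$.** At fixed λ we have $\partial_qZ=11x-9-9qd_2\in(0,1)$. So $Z\ge8+\sum_{j=0}^8\lambda^j>16.6$. Moreover,

$$-\partial_q\ln y=\frac{Zd_2}{xw}\ge\frac{Z(1-\lambda)}w\ge16.6\cdot0.0106\,(1+0.09q).$$

With (7), this gives

$$\partial_q\ln Q\le\frac1{16.6}-5.92\cdot16.6\cdot0.0106\,(1+0.09q)\le-0.98-0.09q .$$

Integrating, $Q(q)\ge Q(1)\,(1+1.025(1-q))$. By row 1, $Q(1)=\sigma(1)-\tau(1)>0.0877$. Therefore

$$Q(q)-Q(1)\ge0.089(1-q),\qquad\sigma(q)-\sigma(1)=9d_2(1-q)\le0.087(1-q).$$

By Lemma 6, $F(\lambda_*,q)>0$ for $q<1$.

**Step 3: the level curves of $x$.** Since $x=\lambda^9(1-q+q\lambda)$, we have $\lambda\partial_\lambda x\ge9x\ge8$. Also $-\partial_qx=d_2<0.014$. So along a level curve of $x$, parametrized by $q$,

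$$0<\frac{d\ln\lambda}{dq}<0.002,\qquad\frac{d\ln y}{dq}\le0.002-(1-x)<-0.088,\qquad\frac{dZ}{dq}\le\sigma+x<1.1 .$$

Hence

$$\frac{d\ln Q}{dq}<0.002+\frac{1.1}{16}-5.92\cdot0.088<-0.4.$$

Since σ is constant on the curve, $dF/dq<-0.4\cdot0.04+2\cdot10^{-5}<0$.

Start at any point of Ω with $\lambda\le\lambda_*$. Follow its level curve, increasing $q$, until $q=1$ or $\lambda=\lambda_*$. Steps 1–3 show that $F>0$ at the starting point, unless that point is $(\lambda_*,1)$.

Thus $v_8$ strictly decreases for every $\lambda\le\lambda_*$. Section 3, Proposition 5 and Lemma 4 now give Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

Take $q=1$. By Lemma 4, it suffices to find, for each $\lambda>\lambda_*$, an $L$ with $F<0$. For $\lambda_*<\lambda\le\lambda_0$, Step 1 shows that $L=8$ works.

**The range $\lambda_0\le\lambda\le e^{-0.0075}$.** Let $L\in\{8,9\}$. By (6), $Q$ is a positive combination of functions $y^p(L-(L+1)y)$ with $p\ge L-1$. These are increasing and convex for $y\le0.46$. Also $y$ is a convex function of $x$, and σ is affine in $x$. So $Q-\sigma$ is convex in $x$ as long as $y\le0.46$.

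Rows 2 and 3, with Lemma 6, give $F<0$ for $L=8$ on $[\lambda_0,e^{-0.00925}]$. This interval contains 0.99. Rows 4 and 5 give $F<0$ for $L=9$ on $[e^{-0.00925},e^{-0.0075}]$.

**The range $\lambda\ge e^{-0.0075}$.** Let $\sigma_L=(L+1)\lambda^{L+2}-L$. Then $\sigma_{10}>0.05$, and $\sigma_L\to-\infty$ as $L\to\infty$. Take the largest $L\ge10$ with $\sigma=\sigma_L\ge0.05$. We have

$$\sigma_L-\sigma_{L+1}=1-x+(L+2)(1-\lambda)x\le2(1-x)=\frac{2(1-\sigma)}{L+1}.$$

Thus $\sigma<0.05+2(1-\sigma)/11$, which gives $\sigma<0.2$. It follows that $y\le x^{L+1}\le e^{-(1-\sigma)}<0.45$.

Next, $d_3\ge\lambda g(x)\ge y(1-x)\ge0.8y/(L+1)$. If $k\ge3$ and $d_k\le d_3$, then

$$d_{k+1}\le y^L\big((L+1)d_3+1\big)\le2.25(L+1)y^{L-1}d_3\le d_3.$$

So $d_k\le d_3$ for all $k\ge3$. Since also $r_{k+1}\le y^Lr_k$ for $k\ge3$, we obtain

$$\sum_{k\ge3}g'(r_k)d_k\le1.01\,Ly^{L-1}d_3 .$$

Using $Z\le2L+3$,

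$$Q+\tau\le1.01\,L(2L+3)e^{-(L-1)(1-\sigma)}\le232.3\,e^{-9(1-\sigma)}.$$

The last expression is convex in σ. It is below 0.046 at $\sigma=0.05$ and below 0.18 at $\sigma=0.2$. Hence it is less than σ throughout, and $F<0$. ∎

## 7. Proof of Theorem 2(b)

Take $L=2$, so $g(x)=x^2(1-x)$. Every $q\in(0,1)$ with $v_2(q)=\theta$ gives an equilibrium $2+q$, for every $M\ge3$.

Define the continuous function

$$\Phi(a)=\sum_{j\in\mathbb Z}g(a^{2^j}),\qquad0<a<1 .$$

It satisfies $\Phi(a^2)=\Phi(a)$. We detect its oscillation by the standard Mellin method [3]. With $\beta=2\pi/\ln2$ and $n\in\mathbb Z$,

$$\int_0^1\Phi(e^{-2^s})e^{2\pi ins}\,ds=\frac1{\ln2}\int_0^\infty(e^{-2t}-e^{-3t})\,t^{in\beta-1}\,dt .$$

For $n=0$ this equals $\log_2(3/2)=\theta$. For $n=1$ it equals $\Gamma(i\beta)(1-3^{-i\beta})/\ln2$, which is nonzero because $\log_23\notin\mathbb Z$. So there are $a_-,a_+\in(1/4,1/2]$ with $\Phi(a_-)<\theta<\Phi(a_+)$.

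**Claim.** There is $\eta\in(0,1)$ with the following property. If $\lambda>1-\eta$, $q\le\eta$, and $r_n=a_\pm$ for some $n$, then $\pm(v_2(q)-\theta)>0$.

To prove this, consider any sequence of triples $(\lambda,q,n)$ with $\lambda\to1$, $q\to0$ and $r_n=a$, where $a\in\{a_-,a_+\}$ is fixed. Since $r_n\ge\lambda^{3^n}$, we have $n\to\infty$. Since $f(x)\to x^2$ uniformly, $r_{n+j}\to a^{2^j}$ for every fixed $j\in\mathbb Z$.

For $j\ge0$ we have $g(r_{n+j})\le2^{-2^j}$. For $k<n$ we have $1-r_{k+1}\ge1-r_k^2\ge\frac54(1-r_k)$, so $g(r_{n-j})\le(4/5)^j$. Dominated convergence gives $v_2(q)\to\Phi(a)$, which proves the claim.

Now put $\varepsilon=-\ln\lambda$ and $t_k=-\ln r_k$. At $q=0$ we have $t_n<2^n\varepsilon$. At $q=\eta$, as long as $r_k\ge1/4$,

$$t_{k+1}\ge2t_k+\eta(1-r_k)\ge(2+\eta r_k)t_k\ge(2+\eta/4)t_k .$$

Consequently $r_n>1/2$ at $q=0$, and $r_n<1/4$ at $q=\eta$, whenever

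$$2^n\varepsilon\le\ln2\qquad\text{and}\qquad(2+\eta/4)^{n-1}\varepsilon>\ln4 .$$

The number of such $n$ is

$$\Big(\frac1{\ln2}-\frac1{\ln(2+\eta/4)}\Big)\ln\frac1\varepsilon+O(1).$$

For each such $n$, the continuous decreasing function $q\mapsto r_n$ takes both values $a_\pm$ on $(0,\eta)$. By the claim, between these two points there is a $q_n$ with $v_2(q_n)=\theta$ and $r_n\in(1/4,1/2]$.

For a given $q$, at most one term $r_n$ lies in $(1/4,1/2]$, because $r_{n+1}\le r_n^2$. So the $q_n$ are distinct. Since $\varepsilon\sim1-\lambda$, the theorem follows. ∎

## 8. Proof of Theorem 3

We use two classical results.

**(W)** If the Wronskians $W(\varphi_1,\dots,\varphi_j)$, $j\le n$, of smooth functions are all positive on an interval, then $\det[\varphi_i(t_j)]>0$ for all $t_1<\dots<t_n$ in that interval [4, Chapter XI].

**(P)** Let $G$ be a $C^1$ map from a rectangle in $\mathbb R^n$ to $\mathbb R^n$. Suppose all principal minors of its Jacobian are positive everywhere. Then for any $p\ne\tilde p$ there is an $l$ with $(p_l-\tilde p_l)(G_l(p)-G_l(\tilde p))>0$. This is the Gale–Nikaido theorem [5] in the form given by Moré and Rheinboldt [6].

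**Lemma 7.** For integers $1\le l_1<\dots<l_n$ and reals $0<x_1<\dots<x_n<1/2$, we have $\det[g_{l_i}'(x_j)]>0$.

*Proof.* Take Wronskians in the variable $t=\ln x$, and write $\partial=x\,d/dx$. Put $b=x/(1-x)\in(0,1)$, so that $1/(1-x)=1+b$. The usual Wronskian identities give

$$\begin{aligned}W(\partial g_{l_1},\dots,\partial g_{l_n})&=W(1,g_{l_1},\dots,g_{l_n})\\&=(1-x)^{n+1}\,W(1+b,x^{l_1},\dots,x^{l_n})\\&=(1-x)^{n+1}\,W(x^{l_1},\dots,x^{l_n})\Big[\prod_{i=1}^n(l_i-\partial)\Big](1+b).\end{aligned}$$

The last Wronskian is a positive multiple of a Vandermonde determinant, so it is positive. Since $\partial b=b+b^2$,

$$(1-\partial/l)\,b^m=(1-m/l)\,b^m-(m/l)\,b^{m+1}.$$

So on polynomials in $b$ of degree at most $l$, the operator $1-\partial/l$ does not increase the sum of the absolute values of the coefficients. It raises the degree by at most one, and it creates no constant term.

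Apply these operators to $b$ in the order $l_1,l_2,\dots,l_n$. Before step $i$ the degree is at most $i\le l_i$. The result therefore has absolute value at most $b$. Hence

$$\Big[\prod_i(1-\partial/l_i)\Big](1+b)\ge1-b>0.$$

This holds for every $n$, so (W) applies to the functions $\partial g_{l_i}=xg_{l_i}'$. ∎

Put $p_l=\mu(\{l+1,\dots,M\})$ for $1\le l<M$. In any equilibrium,

$$\Pr(\theta<V_l)\le p_l\le\Pr(\theta\le V_l).$$

Thus any two equilibria $p,\tilde p$ satisfy

$$(p_l-\tilde p_l)\,(V_l(p)-V_l(\tilde p))\ge0\quad\text{for all }l.\tag{8}$$

If $M=2$, then $V_1$ strictly decreases in $p_1$ by Section 3, so $p=\tilde p$.

Now let $\lambda^2\le1/2$. We have

$$f(x)=\lambda\Big(x-\sum_lp_lg_l(x)\Big).$$

We use this formula to define $r_k$ and $V_l$ on the whole cube $[0,1]^{M-1}$. There $\lambda x^M\le f(x)\le\lambda x$. So the $r_k$ are positive and strictly decreasing, and $r_k\le1/2$ for $k\ge2$. On $(0,1/2]$ every $g_l'$ is nonnegative, so $\lambda Mx^{M-1}\le f'(x)\le\lambda$.

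Put $\pi_k=\prod_{i=2}^kf'(r_i)>0$. Differentiating the recursion gives

$$-\frac{\partial r_{k+1}}{\partial p_m}=\sum_{j=1}^k\lambda g_m(r_j)\frac{\pi_k}{\pi_j}\in[0,k\lambda^{k+1}].$$

So $V$ is $C^1$ on the cube. The Jacobian of $-V$ is the product $AEB$, where for $j,k\ge1$

$$A_{lk}=g_l'(r_{k+1})\pi_k,\qquad E_{kj}=\mathbf 1_{\{j\le k\}},\qquad B_{jm}=\lambda g_m(r_j)/\pi_j .$$

Because $r_k$ decreases, every minor of order $n$ of $A$ or $B$ is zero or has sign $(-1)^{n(n-1)/2}$. For $A$ this follows from Lemma 7, by continuity if $r_2=1/2$. For $B$ it follows from the positivity of generalized Vandermonde determinants. Every minor of $E$ is 0 or 1, and its principal minors equal 1.

Truncate to $j,k\le N$, and expand a principal minor of $AEB$ of order $n$ by the Cauchy–Binet formula. Every term is nonnegative. The term in which both inner index sets are $\{2,\dots,n+1\}$ is positive and independent of $N$. Letting $N\to\infty$ shows that all principal minors of the Jacobian are positive.

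By (P) applied to $G=-V$, inequality (8) forces $p=\tilde p$. The thresholds $V_l$ are then determined. So is the choice of every customer whose θ is not one of these finitely many thresholds. ∎

Theorem 3 is not claimed to be sharp. The exact uniqueness range of the heterogeneous game for $M\ge3$ remains open.
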